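\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\aaa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Negative weight derivations on Artinian reductions]{Non-existence of negative weight derivations on Artinian reductions of graded varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced equidimensional positively graded algebra over a field of characteristic zero, defined by equations of degree at most $d$. Let $f_1,\cdots,f_r$ be any homogeneous system of parameters of $R$ with degrees at least $d$. We prove that
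$$A=R/(f_1,\cdots,f_r)$$
has no nonzero negative weight derivation if $R$ has an isolated singularity, or has rational singularities, or is generated by variables of weight at most $d$. The case where $R$ is a polynomial ring is Halperin's conjecture, recently proved by Ma, which contains Yau's conjecture on Jacobian algebras. In our theorem $A$ need not be a complete intersection and $R$ need not be Cohen--Macaulay. We give applications to Serre spectral sequences and to symmetries of finite morphisms onto projective space.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be a field of characteristic zero, and grade $S=\K[x_1,\cdots,x_n]$ by positive integer weights $w_1,\cdots,w_n$. Let $I\subsetneq S$ be a homogeneous ideal such that $A=S/I$ has finite dimension over $\K$. The derivations of $A$ form a graded Lie algebra $\bigoplus_{k\in\Z}L_k$. The question of whether $L_k=0$ for all $k<0$ has two sources. When $A$ is the Jacobian algebra of a weighted homogeneous isolated singularity, this vanishing was conjectured by Yau, and it yields the characterization of quasi-homogeneous singularities in \cite{XY}. When $A$ is the rational cohomology ring of a space $F$, it forces the Serre spectral sequence of every orientable fibration with fiber $F$ to collapse. Halperin conjectured this collapse whenever $A$ is a complete intersection; see \cite[p.~516]{FHT} and \cite{Mei}. The vanishing is now known in the following cases, among others:
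\begin{itemize}
\item $A$ is a complete intersection, and omitting a relation of largest degree leaves a reduced curve (\cite{PP}, \cite{Hau});
\item $I$ has $m$ generators, all of degree greater than $(m-1)(w_1w_2)^{n-1}$, where $w_1,w_2$ are the two largest weights (\cite[Main Theorem A]{CYZ});
\item $A$ is a Jacobian algebra, which is Yau's conjecture (\cite[Theorem 1.1]{CLYZ}, \cite{Ma1});
\item $A$ is any complete intersection, which is Halperin's conjecture (\cite[Main Theorem A]{Ma2}).
\end{itemize}

An Artinian complete intersection is obtained by cutting affine space with a homogeneous system of parameters. In this paper we replace affine space by a singular graded variety. Such a variety may have arbitrarily many equations and may carry many vector fields of negative weight. We show that none of them acts nontrivially on the quotient, provided that the parameters have degrees at least those of the equations.

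\begin{thm}\label{mthm}
Let $S=\K[x_1,\cdots,x_n]$ be as above. Let $J\subsetneq S$ be a radical ideal generated by homogeneous polynomials of degree at most $d$, such that $R=S/J$ is equidimensional of dimension $r\geq1$. Let $f_1,\cdots,f_r\in S$ be homogeneous polynomials of degree at least $d\geq 1$ such that
$$A=R/(f_1,\cdots,f_r)$$
has finite dimension over $\K$. Assume one of the following:
\begin{enumerate}
\item[\textup{(1)}] $w_i\leq d$ for $i=1,\cdots,n$;
\item[\textup{(2)}] $R$ has rational singularities.
\end{enumerate}
Then every negative weight derivation on $A$ is zero.
\end{thm}

The parameters are not assumed to be general. Condition (1) places no restriction on the singularities of $R$, and it holds automatically if every variable occurs in one of the given generators of $J$. Condition (2) allows variables of arbitrarily large weight, as Halperin's conjecture requires. Together the two conditions cover all isolated singularities.

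\begin{cor}\label{cor:isolated}
In Theorem \ref{mthm}, conditions \textup{(1)} and \textup{(2)} may be omitted if $\Spec R$ is smooth away from the origin.
\end{cor}

\begin{rem}\label{rem:sharp}
(a) The ideal $J$ must be radical. Give $x,y$ the weights $1,2$, and take $J=(x^2,xy)$, $f_1=y^2$ and $d=3$. Then $x\,\partial/\partial y$ induces a nonzero derivation of weight $-1$ on $A$. The same algebra, viewed with $J=0$, shows that $r$ parameters cannot be replaced by $r+1$ polynomials.

(b) The comparison of degrees is needed even for isolated rational singularities. Let $J$ be generated by the $2\times2$ minors of the matrix $(z_{ij})$, where $0\leq i\leq1$, $0\leq j\leq 2$, and $z_{ij}$ has weight $1+i+j$. The four polynomials $\sum_{i+j=k}z_{ij}$, $0\leq k\leq3$, form a system of parameters. Putting $a=z_{01}$ and $b=z_{02}$, we get $A=\K[a,b]/(a^2,ab,b^2)$, on which $a\,\partial/\partial b$ is a nonzero derivation of weight $-1$.

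(c) One may add any further relations of degree at least $\max_l\deg f_l$. Indeed, a negative weight derivation on $S$ that preserves the enlarged ideal preserves $J+(f_1,\cdots,f_r)$ for reasons of degree, and the theorem applies to it.
\end{rem}

Case (1) of Theorem \ref{mthm} follows from a statement in which neither the sign of the weight nor the equations of $R$ play a role.

\begin{thm}\label{thm:tri}
Let $R=S/J$ be a reduced equidimensional graded ring of dimension $r\geq 1$, and let $f_1,\cdots,f_r$ be a homogeneous system of parameters of $R$. Let $D$ be a derivation on $R$ of weight $\rho\in\Z$ such that $w_i+\rho<\deg f_l$ for all $i,l$, and
$$D(f_l)\in(f_1,\cdots,f_{l-1})\quad\text{for }l=1,\cdots,r.$$
Then $D=0$.
\end{thm}

Here and below, the ideal $(f_1,\cdots,f_{l-1})$ is zero when $l=1$. We record one geometric and one topological consequence.

\begin{cor}\label{cor:finite}
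Assume that $\K$ is algebraically closed. Let $X\subseteq\PP^N$ be an irreducible projective variety of dimension $m$ with homogeneous coordinate ring $R$. Let $W\subseteq R_d$ be a subspace of dimension $m+1$ without base points on $X$, so that $W$ defines a finite morphism $X\to\PP^m$. If $d\geq2$, then the identity component of the group of graded automorphisms of $R$ preserving $W$ is a torus.
\end{cor}

\begin{cor}\label{cor:serre}
Let $F$ be a space whose rational cohomology is concentrated in even degrees and is isomorphic, as a graded algebra, to an algebra $A$ as in Theorem \ref{mthm}. Then the rational Serre spectral sequence of every orientable fibration with fiber $F$ collapses at $E_2$.
\end{cor}

For example, let a torus $T$ of rank $r\geq 1$ act smoothly on a closed connected manifold $X$ with finitely many fixed points and no odd rational cohomology. Then $H_T^*(X;\Q)$ is finite and free over $H^*(BT;\Q)=\Q[u_1,\cdots,u_r]$, and it is reduced by the localization theorem. The manifold $X\times_T(S^{2k-1})^r$ has cohomology $H_T^*(X;\Q)/(u_1^k,\cdots,u_r^k)$, so Corollary \ref{cor:serre} applies to it for all large $k$.

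The case $J=0$ of Theorem \ref{mthm} is Ma's theorem \cite{Ma2} and is not new. Our proof builds on his strategy: pass to large characteristic, and divide a hypothetical derivation by the parameters one at a time, using tame ramification to control each step. His divisions rely on the freeness of $S$ over $\K[f_1,\cdots,f_n]$, which fails for $R$ unless $R$ is Cohen--Macaulay. The new step is to let derivations take values in the graded big Cohen--Macaulay algebra of Hochster and Huneke \cite{HH}. We return from that algebra to $R$ by a degree argument in case (1), and by the theorem of Hara and Mehta--Srinivas in case (2). We do not know whether conditions (1) and (2) can be dropped altogether. The only case left open is that of a cylinder $R=R'[x_i]$ with $w_i>d$, where $R'$ does not have rational singularities.

\subsection*{AI disclosure}
This paper was written by an AI language model. It has not been refereed.

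\section{Preliminaries}
This section fixes notation and states the results that we quote. The ground field $\K$ has characteristic zero, and $k$ denotes a perfect field of characteristic $p>0$. We write $S$ for the weighted polynomial ring over either field, and $\m=(x_1,\cdots,x_n)$. We abbreviate $(f_1,\cdots,f_r)$ to $(f)$.

\subsection{Derivations and parameters}
Let $R=S/J$ with $J\subseteq \m$ homogeneous, and let $r=\dim R$. A homogeneous system of parameters of $R$ is a sequence of $r$ homogeneous elements $f_1,\cdots,f_r$ of positive degree such that $R/(f)$ is finite-dimensional.

Derivations are always linear over the ground field. If $B$ is an $R$-algebra graded by $\Q_{\geq0}$, compatibly with the grading of $R$, a derivation $\delta:R\to B$ has weight $\rho$ if it raises degrees by $\rho$. Every value of $\delta$ lies in the ideal of $B$ generated by $\delta(x_1),\cdots,\delta(x_n)$.

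A derivation $S\to B$ may be prescribed arbitrarily on the variables. Hence, by lifting its values on the variables, a homogeneous derivation on a graded quotient $S/I$ lifts to a derivation $D$ on $S$ of the same weight with $D(I)\subseteq I$.

\subsection{Big Cohen--Macaulay algebras}\label{sec:bigCM}
We use the following theorem of Hochster and Huneke \cite{HH}. The ring $B$ in it is the $\Q$-graded absolute integral closure of $R$, usually denoted by $R^{+\mathrm{GR}}$.

\begin{thm}\label{thm:HH}
Let $R=S/J$ be a graded domain over $k$. There is a $\Q_{\geq0}$-graded domain $B$, containing $R$ as a graded subring and integral over $R$, such that every element of $B$ has a $p$-th root in $B$ and every homogeneous system of parameters of $R$ is a regular sequence on $B$.
\end{thm}

Fix a homogeneous system of parameters $f_1,\cdots,f_r$ of $R$ and a power $q$ of $p$. Put
$$t_l=f_l^{1/q}\in B\quad\text{for }l=1,\cdots,r.$$
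The Frobenius map is an automorphism of $B$, so $t_1,\cdots,t_r$ is again a regular sequence of homogeneous elements of positive degree. Choose homogeneous elements $b_\lambda\in B$ whose classes form a $k$-basis of $B/(t_1,\cdots,t_r)B$.

\begin{lem}\label{lem:free}
For $0\leq j\leq r$, the ring $B_j=B/(t_1,\cdots,t_j)B$ is a free module over the polynomial ring $T_j=k[t_{j+1},\cdots,t_r]$, with the classes of the $b_\lambda$ as a basis.
\end{lem}

\begin{proof}
A homogeneous element of $B$ is a $k$-linear combination of the $b_\lambda$ plus a sum $\sum_l t_lc_l$, where the $c_l$ are homogeneous and their degrees are smaller by at least $\min_l\deg t_l$. Since $B$ has no negative degrees, repeating this a finite number of times shows that the $b_\lambda$ generate.

We prove independence by descending induction on $j$. It holds for $j=r$ by the choice of the $b_\lambda$. Suppose that there is a nontrivial relation in $B_j$. Since $t_{j+1}$ is not a zero divisor on $B_j$, we may divide by a power of $t_{j+1}$ and assume that some coefficient is not divisible by $t_{j+1}$. Reducing modulo $t_{j+1}$ gives a nontrivial relation in $B_{j+1}$, a contradiction.
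\end{proof}

Let $N\subseteq B$ be the $k$-span of the elements
$$t_1^{a_1}\cdots t_r^{a_r}b_\lambda,\qquad 0\leq a_1,\cdots,a_r<q.$$
Lemma \ref{lem:free} gives a decomposition of graded vector spaces
\begin{equation}\label{eq:N}
B=N\oplus(f)B.
\end{equation}
In particular, $N$ contains every homogeneous element of $B$ of degree less than $\min_l\deg f_l$.

\subsection{\texorpdfstring{$F$}{F}-rational rings}
Let $\aaa$ be an ideal in a Noetherian ring of characteristic $p$, and let $\aaa^{[q]}$ be the ideal generated by the $q$-th powers of its elements. The tight closure of $\aaa$ consists of the elements $a$ for which there is an element $c$, outside all minimal primes, with $ca^q\in\aaa^{[q]}$ for all large powers $q$ of $p$. A finitely generated $k$-algebra is $F$-rational if, in each of its local rings, every ideal generated by a system of parameters equals its tight closure. Such an algebra is normal; see \cite[Section 10.3]{BH}.

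\begin{lem}\label{lem:contract}
Let $R=S/J$ be a graded $F$-rational ring over $k$ with a homogeneous system of parameters $f_1,\cdots,f_r$. Then $R$ is a domain and $(f)B\cap R=(f)R$.
\end{lem}

\begin{proof}
The normal local ring $R_\m$ is a domain, and $R\to R_\m$ is injective because $R$ is graded. So $R$ is a domain.

Let $a=\sum_l c_lf_l\in R$ with $c_l\in B$. The domain $R'=R[c_1,\cdots,c_r]$ is finite over $R$. Clearing denominators in a $\Frac(R)$-linear retraction $\Frac(R')\to\Frac(R)$, we obtain an $R$-linear map $\psi:R'\to R$ with $\psi(1)\neq0$. For every power $q$ of $p$,
$$\psi(1)a^q=\sum_l\psi(c_l^q)f_l^q.$$
Thus $a\in(f)R_\m$ by $F$-rationality. Since $(f)R$ is $\m$-primary, $a\in(f)R$.
\end{proof}

\subsection{Reduction to positive characteristic}
By a theorem of Hara \cite{Har} and Mehta--Srinivas \cite{MS}, a finitely generated $\K$-algebra with rational singularities has $F$-rational type. This means that it has a model over a finitely generated $\Z$-subalgebra $\Lambda\subseteq\K$ whose fibers over all closed points of $\Spec\Lambda$ are $F$-rational. The ring $\Lambda$ may be chosen to contain any given finite subset of $\K$.

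\begin{lem}\label{lem:modp}
Let $R=S/J$ be a graded ring over $\K$ with a homogeneous system of parameters $f_1,\cdots,f_r$, and put $\ell=\dim_\K R/(f)$. Let $D$ be a homogeneous derivation on $S$ such that
\begin{equation}\label{eq:data}
D(J)\subseteq J,\qquad D(f_l)\in J+(f_1,\cdots,f_{l-1})\quad\text{for all }l.
\end{equation}
Let $\aaa$ be one of the ideals $J$ and $J+(f)$, and suppose that $D(x_i)\notin\aaa$ for some $i$. Then there are data with all these properties over a finite field $k$ of characteristic $p>\ell$, with the same weights, degrees, $r$ and $\ell$. Moreover, we can arrange that
\begin{enumerate}
\item[\textup{(a)}] the new ring $R$ is a domain, if the given one is geometrically integral;
\item[\textup{(b)}] the new ring $R$ is $F$-rational, if the given one has rational singularities.
\end{enumerate}
\end{lem}

\begin{proof}
Fix homogeneous generators of $J$. Let $\Lambda\subseteq\K$ be a finitely generated $\Z$-algebra containing $1/\ell!$, the coefficients of these generators, of the $f_l$ and of the $D(x_j)$, and the coefficients of polynomials expressing the memberships \eqref{eq:data}. In case (b), choose $\Lambda$ so that the closed fibers of the model of $R$ are $F$-rational. In case (a), invert a nonzero element of $\Lambda$ so that all its fibers are geometrically integral \cite[Th\'eor\`eme 9.7.7]{EGA}.

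By generic freeness, after inverting another nonzero element, the models of the graded algebras
$$S/J,\qquad S/(J+(f)),\qquad S/(\aaa+(D(x_i)))$$
are free over $\Lambda$. The Hilbert function of each of them is then the same in every fiber as it is over $\K$. So the dimension $r$, the length $\ell$ and the condition $D(x_i)\notin\aaa$ are preserved, as is \eqref{eq:data}. Take for $k$ the residue field of any maximal ideal of $\Lambda$.
\end{proof}

\section{Proof of the main result}
The notation of Section 2 remains in force.

We begin by showing that a negative weight derivation acts on the parameters in a strictly triangular way. This is the only place where the degrees of the generators of $J$ are used.

\begin{lem}\label{lem:triangular}
Work over $\K$ or $k$. Let $J$ be generated in degrees at most $d$, and suppose that $d\leq\deg f_1\leq\cdots\leq\deg f_r$. Let $C$ be a $\Q_{\geq0}$-graded algebra over $R=S/J$, and let $\delta:S\to C$ be a negative weight derivation with $\delta(J+(f))\subseteq(f)C$. Then $\delta(J)=0$, and
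$$\delta(f_l)\in(f_1,\cdots,f_{l-1})C\quad\text{for all }l.$$
\end{lem}

\begin{proof}
Since $C$ has no negative degrees, a homogeneous element of $(f)C$ of degree less than $\deg f_l$ lies in $(f_1,\cdots,f_{l-1})C$. This applies to $\delta(f_l)$. With $l=1$, it also shows that $\delta$ kills the generators of $J$. As $JC=0$, the Leibniz rule gives $\delta(J)=0$.
\end{proof}

Both Theorem \ref{mthm} and Theorem \ref{thm:tri} rest on the next proposition.

\begin{prop}\label{prop:key}
Let $R=S/J$ be a graded domain over $k$ with a homogeneous system of parameters $f_1,\cdots,f_r$. Assume that
$$p>\ell=\dim_kR/(f).$$
Then there is a power $q$ of $p$ with the following property. Let $B$ and $N$ be as in Subsection \ref{sec:bigCM}, and let $\delta:R\to B$ be a derivation such that
\begin{enumerate}
\item[\textup{(1)}] $\delta(x_i)\in N$ for $i=1,\cdots,n$;
\item[\textup{(2)}] $\delta(f_l)\in(f_1,\cdots,f_{l-1})B$ for $l=1,\cdots,r$.
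\end{enumerate}
Then $\delta=0$.
\end{prop}

\begin{rem}
Three ingredients of the proof are taken from Ma's treatment of the polynomial ring in \cite[Sections 2 and 3]{Ma2}: the successive divisions, the ramification estimate in Lemma \ref{lem:tame}, and the use of Frobenius to turn that estimate into divisibility. We give full proofs of them in the present setting.
\end{rem}

\begin{proof}
For $0\leq j\leq r$, put
$$\rr_j=\sqrt{(f_1,\cdots,f_j)R},\qquad R^{(j)}=R/\rr_j,\qquad P_j=k[f_{j+1},\cdots,f_r].$$
Thus $R^{(0)}=R$ and $R^{(r)}=k$. By the graded Nakayama lemma, $R^{(j)}$ is generated by at most $\ell$ elements as a module over the polynomial ring $P_j$. By Krull's height theorem, every irreducible component of $\Spec R^{(j)}$ has dimension at least $r-j$, so it dominates $\Spec P_j$. As $R^{(j)}$ is reduced, it is torsion-free over $P_j$. The ring
$$L_j=R^{(j)}\otimes_{P_j}\Frac(P_j)$$
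is a product of field extensions of $\Frac(P_j)$ of degree less than $p$, and these are separable. Hence $\Omega_{L_j/k}$ is free on $df_{j+1},\cdots,df_r$. Let $\partial_{j+1},\cdots,\partial_r$ be the dual derivations of $L_j$, so that
\begin{equation}\label{eq:dg}
dg=\sum_{l=j+1}^r\partial_l(g)\,df_l\quad\text{for }g\in L_j.
\end{equation}

We first choose $q$. For each $j<r$, fix a finite set $G_{j+1}$ of generators of $\rr_{j+1}$. By Lemma \ref{lem:tame} below, there is a power $q_1$ of $p$ such that, for each $j<r$, some $u_j\in P_j\setminus f_{j+1}P_j$ satisfies
\begin{equation}\label{eq:q1}
u_j\,\partial_l(g)^{q_1}\in f_{j+1}R^{(j)}\quad\text{for all }g\in G_{j+1}\text{ and }l>j+1.
\end{equation}
Choose a power $q_2$ of $p$ such that $\rr_j^{[q_2]}\subseteq(f_1,\cdots,f_j)R$ for every $j$, and set $q=q_1q_2$. Define $t_l$, $B_j$, $T_j$ and $N$ with this $q$.

Let $a\in\rr_j$ and write $a^{q_2}=\sum_{i\leq j}c_if_i$. Taking $q$-th roots in $B$ gives $a^{1/q_1}\in(t_1,\cdots,t_j)B$. So there are ring homomorphisms
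$$\varphi_j,\ \iota_j:R^{(j)}\to B_j,\qquad\varphi_j(a)=a^{1/q_1},\quad\iota_j(a)=\varphi_j(a)^{q_1}=a.$$
We regard $B_j$ as an $R^{(j)}$-algebra through $\iota_j$. Since $k$ is perfect, both maps send $P_j\setminus\{0\}$ into $T_j\setminus\{0\}$. They therefore extend to homomorphisms
$$L_j\to B_j'=B_j\otimes_{T_j}\Frac(T_j),$$
which still satisfy $\iota_j(a)=\varphi_j(a^{q_1})$. By Lemma \ref{lem:free}, $B_j$ is a subring of $B_j'$.

Now assume that $\delta\neq0$. Let $N_j$ be the image of $N$ in $B_j$. We will construct, for each $0\leq j\leq r$, a nonzero derivation $\delta_j:R^{(j)}\to B_j$ such that
\begin{equation}\label{eq:induction}
\delta_j(x_i)\in N_j\ \text{ for all }i,\qquad
\delta_j(f_l)\in(f_{j+1},\cdots,f_{l-1})B_j\ \text{ for all }l>j.
\end{equation}
For $j=r$ this is absurd, because $R^{(r)}=k$.

Take $\delta_0=\delta$. Suppose that $\delta_j$ has been constructed for some $j<r$, and write $t=t_{j+1}$. The elements $\delta_j(x_i)$ lie in $N_j$ and are not all zero. By Lemma \ref{lem:free}, $N_j\cap t^qB_j=0$. Hence there is a largest integer $m\geq0$ such that $\delta_j(x_i)\in t^mB_j$ for all $i$, and
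$$m<q.$$
Since $t$ is not a zero divisor on $B_j$,
$$\delta'=t^{-m}\delta_j:R^{(j)}\to B_j$$
is a well-defined derivation. The elements $\delta'(x_i)$ lie in $N_j$, and they do not all lie in $tB_j$. By \eqref{eq:induction},
\begin{equation}\label{eq:kill}
\delta'(f_{j+1})=0.
\end{equation}
For $l>j+1$, we have $t^m\delta'(f_l)\in(t^q,t_{j+2}^q,\cdots,t_{l-1}^q)B_j$. The freeness of $B_j$ over $T_j$ then gives
\begin{equation}\label{eq:colon}
\delta'(f_l)\in(t^{q-m},f_{j+2},\cdots,f_{l-1})B_j\subseteq(t,f_{j+2},\cdots,f_{l-1})B_j.
\end{equation}

We claim that
\begin{equation}\label{eq:descend}
\delta'(\rr_{j+1}/\rr_j)\subseteq tB_j.
\end{equation}
The ideal $\rr_{j+1}$ acts as zero on $B_j/tB_j=B_{j+1}$. By the Leibniz rule, it is therefore enough to consider a generator $g\in G_{j+1}$. Extend $\delta'$ to a derivation $L_j\to B_j'$. By \eqref{eq:dg} and \eqref{eq:kill},
$$\delta'(g)=\sum_{l>j+1}\iota_j(\partial_l(g))\,\delta'(f_l).$$
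Applying $\varphi_j$ to \eqref{eq:q1}, and using $\varphi_j(f_{j+1})=t^{q_2}$, we obtain
$$\varphi_j(u_j)\,\iota_j(\partial_l(g))\in tB_j\quad\text{for }l>j+1.$$
Thus $\varphi_j(u_j)\delta'(g)\in tB_j$. Now $\varphi_j(u_j)\in T_j\setminus tT_j$, and $B_j/tB_j$ is free over the domain $T_j/tT_j$. It follows that $\delta'(g)\in tB_j$, which proves \eqref{eq:descend}.

Consequently $\delta'$ induces a derivation $\delta_{j+1}:R^{(j+1)}\to B_{j+1}$. It is nonzero by the maximality of $m$, and its values on the variables lie in $N_{j+1}$. The second condition in \eqref{eq:induction} for $\delta_{j+1}$ follows from \eqref{eq:colon}. This completes the induction and the proof.
\end{proof}

\begin{lem}\label{lem:tame}
Let $P=k[y_1,\cdots,y_s]$ be a polynomial ring. Let $E$ be a reduced $P$-algebra which, as a $P$-module, is torsion-free and generated by fewer than $p$ elements. Fix $l>1$, and let $\theta$ be the extension of $\partial/\partial y_l$ to the separable algebra $L=E\otimes_P\Frac(P)$. Let $O$ be the localization of $P$ at the prime $(y_1)$, and put $E_O=E\otimes_PO$. If $g\in\sqrt{y_1E}$, then
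$$\theta(g)^\nu\in y_1E_O\quad\text{for all sufficiently large }\nu.$$
\end{lem}

\begin{proof}
Let $\widetilde E$ be the integral closure of the discrete valuation ring $O$ in $L$. It is finite over $O$ and contains $E_O$. Let $V$ be its localization at a maximal ideal. Then $V$ is a discrete valuation ring whose fraction field is a factor of $L$. Choose a uniformizer $\pi$, and write $y_1=u\pi^e$ with $u$ a unit. The ramification index $e$ and the degree of the residue field extension are both less than $p$. So $e$ is a unit in $V$, and the residue field extension is separable.

Separability gives $\Omega_{(V/\pi V)/O}=0$. The conormal sequence of $V\to V/\pi V$ then shows that $d\pi$ generates $\Omega_{V/O}/\pi\Omega_{V/O}$. Since $\Omega_{V/O}$ is finitely generated, $\Omega_{V/O}=V\,d\pi$ by Nakayama's lemma. Therefore $\Omega_{V/k}$ is generated by $d\pi$ and the differentials of elements of $O$. As $\theta(O)\subseteq O$, we get
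\begin{equation}\label{eq:theta}
\theta(V)\subseteq V+V\theta(\pi).
\end{equation}
From $\theta(y_1)=0$ and \eqref{eq:theta}, there are $a,b\in V$ with
$$e\,\theta(\pi)=-\pi u^{-1}\theta(u)=\pi\bigl(a+b\,\theta(\pi)\bigr).$$
The element $e-\pi b$ is a unit, so $\theta(\pi)\in\pi V$. By \eqref{eq:theta}, $\theta(V)\subseteq V$, and hence $\theta(\pi V)\subseteq\pi V$.

The element $g$ belongs to every maximal ideal of $\widetilde E$, so the same is true of $\theta(g)$. The intersection of these maximal ideals is $\sqrt{y_1\widetilde E}$. Thus $\theta(g)^c\in y_1\widetilde E$ for some $c\geq1$. Choose $M$ with $y_1^M\widetilde E\subseteq E_O$. For $\nu\geq c(M+1)$, we have
\[
\theta(g)^\nu\in y_1^{M+1}\widetilde E\subseteq y_1E_O.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
The hypotheses are preserved by extending $\K$ to its algebraic closure, so we may assume that $\K$ is algebraically closed. Suppose that $D(x_i)\neq0$ in $R$ for some $i$. Since $R$ is reduced, some minimal prime $\p$ of $R$ does not contain $D(x_i)$. This prime is homogeneous. If $g\in\p$, then $ug=0$ for some $u\notin\p$. Hence $uD(g)=-gD(u)\in\p$, and so $D(g)\in\p$. Thus $D$ induces a nonzero derivation on $R/\p$. By equidimensionality, $f_1,\cdots,f_r$ is a system of parameters of $R/\p$. Replacing $R$ by $R/\p$, we may assume that $R$ is geometrically integral.

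Lift $D$ to $S$, and apply Lemma \ref{lem:modp}(a) with $\aaa=J$. We obtain a graded domain $R$ over a finite field $k$ with $p>\dim_kR/(f)$, and a nonzero derivation $D$ on $R$ satisfying the same hypotheses. Regard $D$ as a derivation $R\to B$. Each $D(x_i)$ is homogeneous of degree $w_i+\rho<\min_l\deg f_l$, so it lies in $N$ by \eqref{eq:N}. Proposition \ref{prop:key} gives $D=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Order the $f_l$ by increasing degree, and put $I=J+(f)$. Given a derivation on $A$ of weight $\rho<0$, lift it to a derivation $D$ on $S$ of weight $\rho$ with $D(I)\subseteq I$. We must show that $D(x_i)\in I$ for every $i$. By Lemma \ref{lem:triangular} with $C=R$, the derivation $D$ satisfies \eqref{eq:data}.

Assume (1). Then $w_i+\rho<d\leq\deg f_l$ for all $i,l$. By Theorem \ref{thm:tri}, $D$ induces zero on $R$, and hence on $A$.

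Assume (2), and suppose that $D(x_i)\notin I$ for some $i$. By Lemma \ref{lem:modp}(b) with $\aaa=I$, we may replace $\K$ by a finite field $k$ with $p>\dim_kA$ and assume that $R$ is $F$-rational. By Lemma \ref{lem:contract}, $R$ is a domain. Let $q$, $B$ and $N$ be as in Proposition \ref{prop:key}. Using \eqref{eq:N}, write the image of $D(x_i)$ in $B$ as
$$v_i+v_i',\qquad v_i\in N,\quad v_i'\in(f)B,$$
with both terms homogeneous of degree $w_i+\rho$. Define a derivation $\delta:S\to B$ by $\delta(x_i)=v_i$. It has weight $\rho$ and agrees with $D$ modulo $(f)B$, so $\delta(I)\subseteq(f)B$. By Lemma \ref{lem:triangular} with $C=B$, it induces a derivation $R\to B$ satisfying both conditions of Proposition \ref{prop:key}. Hence every $v_i$ is zero. The image of each $D(x_i)$ in $R$ therefore lies in $(f)B\cap R$, which equals $(f)R$ by Lemma \ref{lem:contract}. This contradicts $D(x_i)\notin I$.
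\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
If (1) fails, then $w_i>d$ for some $i$. The variable $x_i$ occurs in none of the given generators of $J$, so $\Spec R$ is invariant under translation along the $x_i$-axis. The nonzero points of this axis are smooth points of $\Spec R$, and hence so is the origin. Thus $R$ is regular, and (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The group in question is a closed subgroup of $\mathrm{GL}(R_1)$. If its identity component is not a torus, it contains a nontrivial unipotent element. The logarithm of this element is a nonzero derivation $D$ on $R$ of weight zero, which preserves $W$ and is nilpotent on it. Choose a basis $f_1,\cdots,f_{m+1}$ of $W$ such that $D(f_l)$ lies in the span of $f_1,\cdots,f_{l-1}$ for every $l$. This basis is a system of parameters because $W$ has no base points. All variables have weight $1<d$, so Theorem \ref{thm:tri} gives $D=0$, a contradiction.
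\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:serre}]
We recall the standard argument; compare \cite{Mei}. Let $Y$ be the base, which we may assume path-connected. Suppose that $d_s$, with $s\geq2$, is the first nonzero differential. Then
$$E_s=H^*(Y;\Q)\otimes H^*(F;\Q).$$
The differential $d_s$ is a derivation that vanishes on $H^*(Y;\Q)$, so its restriction
$$H^*(F;\Q)\to H^s(Y;\Q)\otimes H^*(F;\Q)$$
is nonzero. Composing with a suitable linear form on $H^s(Y;\Q)$ gives a nonzero derivation on $A$ of weight $1-s<0$. This contradicts Theorem \ref{mthm}.
\end{proof}

\end{document}
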